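# Sharp Stability Thresholds for Incompressible MHD Equations with Small Alfvén Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Ren and Zhou recently showed that, for viscosity $\mu>0$ and resistivity $\nu>0$, a background magnetic field of strength $\varepsilon^{-1}$ is globally stable under perturbations of size $\varepsilon^{-1/3}$ in $H^m(\mathbb R^n)$, $n=2,3$, $m\ge3$. We determine the optimal size for their stability estimate. For $m>(n-1)/2$ and small $\varepsilon$ it is $(\kappa_n/\varepsilon)^{1/2}$, up to constants independent of $\mu$ and $\nu$, where $\kappa_2=\max\{\mu,\nu\}$ and $\kappa_3=\min\{\mu,\nu\}\sqrt{\mu/\nu}$. We also find the optimal power of $\varepsilon^{-1}$ down to the critical regularity, and show that $L^p$ integrability with $1<p<2$ raises it to $1/p$. The nonlinear interaction vanishes at the optimal rate $\varepsilon^{1/2}$.

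## 1. Introduction

We consider the incompressible magnetohydrodynamic (MHD) equations in $\mathbb R^n$, $n=2,3$, near the rest state with constant magnetic field $\varepsilon^{-1}\mathbf e^1$. The perturbation $U=(v,H)$ of the velocity and the magnetic field satisfies

$$
\begin{cases}
v_t+v\cdot\nabla v-\mu\Delta v+\nabla\pi=(\varepsilon^{-1}\mathbf e^1+H)\cdot\nabla H,\\
H_t+v\cdot\nabla H-\nu\Delta H=(\varepsilon^{-1}\mathbf e^1+H)\cdot\nabla v,\\
\operatorname{div}v=\operatorname{div}H=0,\qquad U|_{t=0}=U^0.
\end{cases}\tag{1.1}
$$

Here $\pi$ is the total pressure, $\mu$ the viscosity, $\nu$ the resistivity, and $\varepsilon>0$ the Alfvén number. For $n=2$ and $\mu,\nu>0$ all strong solutions are global [11], so the issue there is a bound uniform in $\varepsilon$.

### 1.1. Motivation

Kraichnan [10] predicted that a strong background field weakens the nonlinear interaction. In the formulation of [9], one looks for a norm $X$ and an exponent $s>0$ such that

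$$\|U^0\|_X\ll\varepsilon^{-s}\tag{1.2}$$

yields a global strong solution.

For spatially decaying data, Bardos–Sulem–Sulem [2] treated the ideal system. The case $\mu=\nu$ was studied by He–Xu–Yu [8], Cai–Lei [4] and Cai–Cui–Jiang–Liu [3]. Wei–Zhang [15] considered unequal coefficients in weighted Hölder spaces, and Zhang [16] the planar non-resistive system.

The closest work is that of Jiang–Ren–Zhou [9], who allowed any $\mu,\nu>0$ and required no weight. For integers $m\ge3$ they obtained a global solution, bounded in $H^m$ by a multiple of its initial norm, provided

$$\varepsilon\max\{\|U^0\|_{H^m}^2,\|U^0\|_{H^m}^3\}\le\delta(\mu,\nu,m).$$

They also showed that its distance from the linear solution is $O(\varepsilon^{1/4})$ in a weaker norm. The table compares these exponents with ours.

| Coefficients | Space $X$ | Exponent $s$ | Reference |
|---|---|---|---|
| $\mu=\nu\ge0$ | weighted Sobolev | $1$ | [3] |
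| $\mu,\nu>0$ | $H^m$, $m\ge3$ | $1/3$ | [9] |
| $\mu,\nu>0$ | $H^m$, $m\ge n/2-1$ | $\min\{1/2,\,m+1-n/2\}$ | Theorem 2.1 |
| $\mu,\nu>0$ | $H^3\cap W^{3,p}$, $1<p<2$ | $1/p$ | Theorem 2.2 |
| $\mu,\nu>0$ | $H^m\cap L^1$, $m\ge3$ | $1-n/(2m+n+1)$ | Remark 2.2 |

### 1.2. Reformulation

From now on $\mu,\nu>0$ and all data are divergence-free. Let $\mathbb P$ be the Leray projection and $\nu_\pm=(\mu\pm\nu)/2$. The Elsässer variables $z^\pm=v\pm H$ satisfy

$$\partial_tz^\pm\mp\varepsilon^{-1}\partial_1z^\pm+\mathbb P(z^\mp\cdot\nabla z^\pm)=\mu\Delta v\pm\nu\Delta H=\nu_+\Delta z^\pm+\nu_-\Delta z^\mp.\tag{1.3}$$

If $U$ solves (1.1), then

$$U_\lambda(x,t)=\lambda U(\lambda x,\lambda^2t)\quad\text{solves (1.1) with }\varepsilon/\lambda\text{ in place of }\varepsilon.\tag{1.4}$$

We set

$$d=\min\{\mu,\nu\},\quad D=\max\{\mu,\nu\},\quad L=\frac1{\varepsilon\sqrt{\mu\nu}},\quad\kappa_2=D,\quad\kappa_3=d\sqrt{\mu/\nu}.$$

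Thus $L$ is the Hartmann number, and $\mu dL=\kappa_3/\varepsilon$.

## 2. Main results

We use the following notation.

(1) $x=(x_1,x')$, $\sigma=(n-1)/2$, $\|\cdot\|_m=\|\cdot\|_{H^m}$ and $\langle f\rangle=\|f(x_1,\cdot)\|_{L^2(\mathbb R^{n-1})}$. The norm $\|\cdot\|_{L^p_T}$ is taken over $0<t<T$ and all space variables.

(2) $\Delta_j$, $j\in\mathbb Z$, are homogeneous Littlewood–Paley projections to $2^{j-1}\le|\xi|\le2^{j+1}$, see [1]. We write $f_j=\Delta_jf$ and $f_{\le j}=\sum_{k\le j}f_k$. The function $\chi$ is smooth and even, with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$.

(3) Constants in $\lesssim$ depend only on $n$ and $m$. Those in $\lesssim_*$ may also depend on $\mu$, $\nu$ and $p$.

(4) Strong solutions are those of Lemma A.1. The solution of the linearization of (1.1) with the same data is $U^{\rm L}$.

### 2.1. Results in Sobolev spaces

**Theorem 2.1.** *Let $m\ge n/2-1$ and $U^0\in H^m$. There are $\delta,C>0$, depending only on $n$ and $m$, such that (1.1) has a unique global strong solution satisfying*

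$$\sup_{t\ge0}\|U(t)\|_m^2+\int_0^\infty\big(\mu\|\nabla v\|_m^2+\nu\|\nabla H\|_m^2\big)dt\le C\|U^0\|_m^2\tag{2.1}$$

*in each of the following cases.*

1. *$m>\sigma$ and*
$$\varepsilon\|U^0\|_m^2\le\delta\kappa_n,\tag{2.2}$$
*where for $n=2$ we also assume $\varepsilon\le\varepsilon_0(m,\mu,\nu)$.*
2. *$m\le\sigma$ and $\varepsilon^{m+1-n/2}\|U^0\|_m\le\delta'(m,\mu,\nu)$.*
3. *$U^0$ is arbitrary and $\varepsilon\le\varepsilon_1(U^0,m,\mu,\nu)$.*

*In case 1, moreover,*

$$\sup_{t\ge0}\|(U-U^{\rm L})(t)\|_m+\|\nabla(U-U^{\rm L})\|_{L^2(0,\infty;H^m)}\lesssim_*\varepsilon^{1/2}\|U^0\|_m^2.\tag{2.3}$$

**Remark 2.1.** For $n=2$, the restriction on $\varepsilon$ in case 1 is unnecessary if $\kappa_2$ is replaced by $\kappa_3$. Hence the existence theorem of [9] is contained in our result.

### 2.2. Results for data with additional integrability

For $1<p<2$ put $s_p=(n+1)/p-1$ and $\|f\|_{\mathcal B_p}=\sup_j2^{js_p}\|f_j\|_{L^p}$.

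**Theorem 2.2.** *Let $1<p<2$, $m\ge3$ and $U^0\in H^m$. There is $\delta(p,\mu,\nu)>0$ such that, if $\varepsilon^{1/p}\|U^0\|_{\mathcal B_p}\le\delta$, then the strong solution is global and*

$$\sup_{t\ge0}\|U(t)\|_{\mathcal B_p}\lesssim_*\|U^0\|_{\mathcal B_p}.$$

**Remark 2.2.** Since $W^{3,p}\subset\mathcal B_p$, every exponent $s<1$ is attained in (1.2). For $1/p=1-n/(2m+n+1)$, Hölder's inequality on each block gives $\|f\|_{\mathcal B_p}\lesssim\|f\|_{L^1}+\|f\|_m$. So in $H^3\cap L^1(\mathbb R^3)$, a class used in [9] for the limit $\varepsilon\to0$, the exponent $1/3$ becomes $7/10$.

### 2.3. Optimality

**Theorem 2.3.** *Let $K\ge1$. For each item below and every sufficiently small $\varepsilon$, there is a nonzero smooth solution on some interval $[0,T]$ with the stated properties. The constants $C$ and $c$ are independent of $\varepsilon$.*

1. *For $m>0$: $\varepsilon\|U^0\|_m^2\le C\kappa_n$ and $\|U(T)\|_m\ge K\|U^0\|_m$. Here $C$ depends only on $m$ and $K$.*
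2. *For $m>0$: $\varepsilon^{m+1-n/2}\|U^0\|_m\le C$ and $\|U(T)\|_m\ge K\|U^0\|_m$.*
3. *For $1<p<2$ and an integer $k\ge3$: $\varepsilon^{1/p}\|U^0\|_{W^{k,p}}\le C$ and $\|U(T)\|_{\mathcal B_p}\ge K\|U^0\|_{W^{k,p}}$.*
4. *For $m>\sigma$: (2.2) holds and $\|(U-U^{\rm L})(T)\|_0\ge c\,\varepsilon^{1/2}\|U^0\|_m^2$, with $c>0$.*

**Remark 2.3.** The thresholds are optimal for the stability estimates. We do not decide whether three-dimensional solutions above them remain global. For $1/2\le m\le1$, a larger exponent in (1.2) would imply, by (1.4), global regularity for all $H^m$ data. The cases $\mu=0$ and $\nu=0$ are not treated.

We briefly describe the method. As in [9], a one-dimensional div-curl lemma controls the product of counter-propagating waves. We apply it to dyadic blocks, as Wang–Zhou [14] did for wave equations, and only below the frequency $L$. Above $L$, dissipation suffices. The loss of $\sigma$ transverse derivatives also appears in the null-form estimates for ideal MHD in [7]. Frequency envelopes and the integral representation of commutators are taken from Tao [13].

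Two further observations give the sharp constants. Every cubic term can be rewritten to contain a velocity factor, which gives $\kappa_3$. In the plane, long waves barely interact with each other and short waves are damped at the rate $D$, which gives $\kappa_2$. The examples vary slowly along the field, as in reduced MHD [12] and in the work of Chemin–Gallagher [5].

Sections 3, 4 and 5 prove Theorems 2.1, 2.2 and 2.3, respectively.

## 3. Proof of Theorem 2.1

Let $U\ne0$ be a strong solution and let $T$ be smaller than its lifespan.

### 3.1. Dyadic equations

Write $z_j=(z_j^+,z_j^-)$. Applying $\Delta_j$ to (1.3) gives

$$\partial_tz_j^\pm\mp\varepsilon^{-1}\partial_1z_j^\pm+z^\mp_{\le j-4}\cdot\nabla z_j^\pm+R_j^\pm=\mu\Delta v_j\pm\nu\Delta H_j,\tag{3.1}$$

where $R_j^\pm=\sum_{k,l}R^\pm_{jkl}$ and

$$F^\pm_{jkl}=\mathbb P\Delta_j(z_k^\mp\cdot\nabla z_l^\pm),\qquad R^\pm_{jkl}=F^\pm_{jkl}-\mathbf 1_{k\le j-4}\,z_k^\mp\cdot\nabla\Delta_jz_l^\pm.$$

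We also put $F_j^\pm=\sum_{k,l}F^\pm_{jkl}$. These terms vanish unless the two largest of $j,k,l$ differ by at most $3$, and all sums are restricted accordingly. Let $j_-$ and $j_+$ be the smallest and largest of the three indices.

**Lemma 3.1.** *Each component of $R^\pm_{jkl}$ is a finite sum of terms*

$$\int f^\mp(x-y)\,g^\pm(x-y')\,dK(y,y'),$$

*where $f^\pm$ and $g^\pm$ are components of $z_k^\pm$ and $z_l^\pm$. The measures $K$ do not depend on the sign and have mass $\lesssim2^{j_-}$. The same holds for $F^\pm_{jkl}$ with mass $\lesssim2^{\min\{j,l\}}$.*

*Proof.* The operator $\mathbb P\Delta_j$ has a kernel $K_j=2^{nj}K_0(2^j\cdot)$ with $K_0$ Schwartz. On the $l$-th annulus, $\nabla$ is convolution with a kernel of mass $\lesssim2^l$. Since $z_k^\mp$ is divergence-free, the derivative may be placed on $z_l^\pm$ or on $K_j$. This proves the claim for $F$, and for $R$ when $k>j-4$.

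If $k\le j-4$, then $|l-j|\le3$ and

$$R^\pm_{jkl}(x)=-\int_0^1\!\!\int K_j(y)\big[(y\cdot\nabla z_k^\mp)(x-sy)\cdot\nabla\big]z_l^\pm(x-y)\,dy\,ds.$$

The resulting mass is $\lesssim2^{-j+k+l}\lesssim2^k$. $\square$

Define

$$I(f,g)=\sup_{h\in\mathbb R}\big\|\langle f\rangle(x_1,t)\langle g\rangle(x_1+h,t)\big\|_{L^2_T},\qquad I_{jk}=\max_\pm I(z_j^\pm,z_k^\mp).$$

Convolving either argument with a finite measure costs at most its mass. If $f_1,f_2,f_3$ are localized to the annuli $j,k,l$ in any order, Bernstein's inequality in $x'$ gives

$$\|f_1f_2f_3\|_{L^1_T}\lesssim2^{\sigma j_-}I(f_1,f_2)\|f_3\|_{L^2_T}.\tag{3.2}$$

Applying Bernstein's inequality to the lower input, or to the output if $j=j_-$, we also get

$$\|R^\pm_{jkl}\|_{L^2_T}\lesssim2^{(1+\sigma)j_-}I_{kl},\qquad\|F^\pm_{jkl}\|_{L^2_T}\lesssim2^{j+\sigma j_-}I_{kl}.\tag{3.3}$$

Next set

$$a_j=\sup_{t\le T}\|U_j(t)\|_0+\|(\sqrt\mu\nabla v_j,\sqrt\nu\nabla H_j)\|_{L^2_T},\qquad b_j=\sum_i\omega_ia_{j+i},$$

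with $\omega_i=2^{-i/4}$ for $i\ge0$ and $\omega_i=2^{(m+2)i}$ for $i<0$. Then $a_j\le b_j$ and

$$2^{-(m+2)(l-j)}b_j\le b_l\le2^{(l-j)/4}b_j\qquad(l\ge j).\tag{3.4}$$

By the definition of $a_j$,

$$\|v_j\|_{L^2_T}\lesssim\frac{b_j}{2^j\sqrt\mu},\qquad\|z_j\|_{L^2_T}\lesssim\frac{b_j}{2^j\sqrt d},\qquad\|\mu\Delta v_j\pm\nu\Delta H_j\|_{L^2_T}\lesssim\sqrt D\,2^jb_j.\tag{3.5}$$

Let $\theta=\sqrt{\mu/d}\ge1$, $J=\lfloor\log_2\theta\rfloor$ and $w_k=2^{\sigma k}(L+2^k)^{-1/2}$. For nonnegative sequences $c$ put

$$\|c\|_m^2=\sum_j(1+2^j)^{2m}c_j^2,\qquad[c]=\frac1{\sqrt{\mu d}}\sup_j\sum_{k=j}^{j+J}w_kc_k.$$

Write $A=[a]$ and $[U^0]=[(\|U_j^0\|_0)_j]$. Since $w_k\le w_{k+1}\le2w_k$, we have $[b]\lesssim A$, and similarly $\|b\|_m\lesssim\|a\|_m$. By Lemma A.1, $\|a\|_m<\infty$. Dominated convergence then shows that $\|a\|_m$ and $A$ are continuous in $T$.

Finally, let $\Gamma$ be the least constant such that

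$$I_{jk}\le\Gamma\,d^{-1/2}(L+2^{\max\{j,k\}})^{-1/2}b_jb_k\quad\text{for all }j,k.$$

Bernstein's inequality in $x_1$ gives $\|\langle z_j\rangle\|_{L^\infty_{x_1}}\lesssim2^{j/2}\|z_j\|_0$. Hence

$$I_{jk}\lesssim d^{-1/2}2^{-\max\{j,k\}/2}b_jb_k,\tag{3.6}$$

and also $I_{jk}\lesssim(TL)^{1/2}b_jb_k$ when $2^j\le L$. In particular $\Gamma<\infty$.

### 3.2. A basic energy estimate

Put $\mathcal T_{jkl}=(\mu d)^{-1/2}2^{\sigma j_-}(L+2^{j_+})^{-1/2}b_kb_l$.

**Lemma 3.2.** *With $\Sigma_j=\sum_{k,l}\min\{1,\theta2^{j_--j}\}\mathcal T_{jkl}$, we have*

$$\Sigma_j\lesssim Ab_j,\qquad\|R_j^\pm\|_{L^2_T}\lesssim\Gamma A\sqrt\mu\,2^jb_j,\qquad a_j^2\lesssim\|U_j^0\|_0^2+\Gamma b_j\Sigma_j.$$

*Proof.* In $\Sigma_j$ we may assume $k\le l$. If $k\le j$, then $|l-j|\le3$, and these terms contribute at most a multiple of

$$(\mu d)^{-1/2}b_j\sum_{k\le j}\min\{1,2^{J+k-j}\}w_kb_k\lesssim Ab_j.$$

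If $j<k\le l\le k+3$, then (3.4) gives $\mathcal T_{jkl}\lesssim A2^{(\sigma-1/4)(j-k)}b_j$, which is summable. This proves the first estimate.

By (3.3), $\|R^\pm_{jkl}\|_{L^2_T}\lesssim\Gamma\sqrt\mu\,2^{j_-}\mathcal T_{jkl}$, and the second estimate follows.

For the third, (3.1) gives

$$\frac{d}{dt}\|U_j\|_0^2+2\mu\|\nabla v_j\|_0^2+2\nu\|\nabla H_j\|_0^2=-\sum_{k,l}\sum_\pm\int R^\pm_{jkl}\cdot z_j^\pm\,dx.$$

By (3.5), the time integral of the $(k,l)$ term is $O(\Gamma\theta2^{j_--j}\mathcal T_{jkl}b_j)$.

By Lemma 3.1, this term is also a superposition, of mass $\lesssim2^{j_-}$, of integrals of

$$f_1^-f_2^+f_3^++f_1^+f_2^-f_3^-=(f_3^++f_3^-)f_1^-f_2^+-(f_1^++f_1^-)f_2^+f_3^-+(f_2^++f_2^-)f_1^+f_3^-.$$

Here $f_1^\pm,f_2^\pm,f_3^\pm$ are translates of components of $z_k^\pm,z_l^\pm,z_j^\pm$. Each bracket is a velocity block, and it multiplies two waves of opposite signs, one of index at least $j_+-3$. So (3.2) and (3.5) give the bound $O(\Gamma\mathcal T_{jkl}b_j)$. Taking the smaller of the two bounds completes the proof. $\square$

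### 3.3. A bilinear estimate

We use the following form of the div-curl lemma in [9, 14].

**Lemma 3.3.** *Let $0\le e,\tilde e\in C([0,T];L^1(\mathbb R))$, $f,\tilde f\in L^1(0,T;W^{1,1}(\mathbb R))$ and $g,\tilde g\in L^1_T$ satisfy*

$$\partial_te-\partial_1f=g,\qquad\partial_t\tilde e+\partial_1\tilde f=\tilde g.$$

*With $\phi(x_1,t)=\int_{x_1}^\infty e$, we have*

$$\iint(f\tilde e+e\tilde f)\,dx_1dt\le\big(\|e(0)\|_{L^1}+\|g\|_{L^1_T}\big)\sup_t\|\tilde e\|_{L^1}+\iint\phi\tilde g\,dx_1dt.$$

*Proof.* Integrate in time the identity

$$\frac d{dt}\int\phi\tilde e=-\int(f\tilde e+e\tilde f)+\int\tilde e\int_{x_1}^\infty g+\int\phi\tilde g,$$

and use $\phi\tilde e\ge0$. $\square$

**Lemma 3.4.** *If $|z_{\le j}|\le1/(2\varepsilon)$ on $\mathbb R^n\times[0,T]$ whenever $2^j\le L$, then $\Gamma\lesssim1+A$.*

*Proof.* By (3.6) it suffices to consider $2^j,2^k\le L$. Take $e=\langle z_j^+\rangle^2$ and $\tilde e=\langle z_k^-\rangle^2(x_1+h)$. By (3.1), $\partial_te-\partial_1f=g$ with

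$$f=\int(\varepsilon^{-1}-z^-_{\le j-4}\cdot\mathbf e^1)|z_j^+|^2dx'\ge\frac e{2\varepsilon},\qquad g=2\int z_j^+\cdot(\mu\Delta v_j+\nu\Delta H_j-R_j^+)\,dx'.$$

Lemma 3.2 and (3.5) give $\|g\|_{L^1_T}\lesssim\sqrt{D/d}\,(1+\Gamma A)b_j^2$. The same statements hold for $\tilde e$, with the opposite direction of propagation.

Since $\varepsilon\sqrt{D/d}=(dL)^{-1}$, Lemma 3.3 yields $I_{jk}^2\lesssim(dL)^{-1}(1+\Gamma A)b_j^2b_k^2$. Thus $\Gamma^2\lesssim1+\Gamma A$. $\square$

### 3.4. A stability estimate

**Proposition 3.1.** *If $[U^0]$ is smaller than a constant depending only on $n$ and $m$, then the solution is global and $\|a\|_m\lesssim\|U^0\|_m$ for every $T$.*

*Proof.* Suppose that $A$ is small. For $2^j\le L$,

$$|z_{\le j}|\lesssim\sum_{2^k\le L}2^{nk/2}a_k\lesssim L\sqrt{\mu d}\,A\le A/\varepsilon.$$

Lemmas 3.2 and 3.4 therefore give $a_j\lesssim\|U_j^0\|_0+\sqrt A\,b_j$. Taking the two sequence norms and absorbing the last term, we get $A\lesssim[U^0]$ and $\|a\|_m\lesssim\|U^0\|_m$.

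By continuity, $A$ stays small throughout the lifespan. The bound on $\|a\|_m$ controls $U$ in $L^4_tH^{m+1/2}$ on bounded time intervals, so the solution is global by Lemma A.1. $\square$

The bound on $\|a\|_m$ implies (2.1). It remains to check the smallness of $[U^0]$.

- If $m>\sigma$, then $w_k\le L^{-1/2}2^{\sigma k}$ gives $[U^0]\lesssim(\varepsilon/\kappa_3)^{1/2}\|U^0\|_m$. This proves case 1 for $n=3$, and Remark 2.1.
- If $m\le\sigma$, then $w_k\le L^{-(m+1-n/2)}2^{mk}$. This proves case 2.
- For fixed $U^0\in H^{n/2-1}$, we have $\sup_kw_k\|U_k^0\|_0\to0$ as $L\to\infty$. This proves case 3.

### 3.5. The sharp constant in two dimensions

Let $n=2$, $m>1/2$ and $0<\eta\le1$. Call a solution on $[0,T]$ *admissible* if $\varepsilon\|a\|_m^2\le\eta^2D$. In this subsection, $o(1)$ tends to zero with $\varepsilon$, uniformly over admissible solutions, when $\mu,\nu,\eta$ and the dyadic indices are fixed. Constants $C$ depend only on $m$.

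With $\gamma=\min\{1/2,m-1/2\}$, admissibility gives $\varepsilon^{1/2}2^{k/2}b_k\lesssim\eta\sqrt D\,2^{-\gamma|k|}$. Hence $A\lesssim_*1$ and $\varepsilon\sum_{2^k\le L}2^ka_k=o(1)$. Lemma 3.4 applies for small $\varepsilon$ and gives

$$\Gamma\lesssim_*1,\qquad I_{kl}\lesssim_*\varepsilon^{1/2}b_kb_l.\tag{3.7}$$

Writing $i=\min\{k,l\}$, we have from (3.4)

$$c_{jkl}:=\sqrt{\varepsilon/D}\;2^{j_-/2}\frac{b_kb_l}{b_j}\lesssim\eta\,2^{-\gamma|i|-(i-j)_+/4}.\tag{3.8}$$

Thus $\sum_{k,l}c_{jkl}\lesssim\eta$, and $\|F^\pm_{jkl}\|_{L^2_T}\lesssim_*c_{jkl}2^jb_j$ by (3.3). The majorant in (3.8) is independent of the solution. We may therefore sum the $o(1)$ errors below over $k,l$ by dominated convergence.

Let $Q_\lambda$ have symbol $\chi(\xi_1/\lambda)$. Split each block into a slow part $z_j^{\rm s}=Q_{\varepsilon^{2/3}}z_j$ and a fast part $z_j^{\rm f}=z_j-z_j^{\rm s}$. Put

$$\Gamma_0=\sup_{j,k,\pm}\ \limsup_{\varepsilon\to0}\ \sup_{\rm admissible}\frac{I(z_j^{{\rm f},\pm},z_k^\mp)}{\varepsilon^{1/2}b_jb_k}.$$

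This is finite by (3.7). We shall show that $\Gamma_0\lesssim1$.

*Step 1: the nonlinear term.* For a divergence-free planar field $f$,

$$f\cdot\nabla g=f_1\partial_1g+\big(\partial_1\Delta^{-1}(\partial_1f_2-\partial_2f_1)\big)\partial_2g,$$

where the subscripts of $f$ denote components. Both terms contain $\partial_1$, and $\partial_1Q_\lambda$ has a kernel of mass $O(\lambda)$. So (3.7) gives

$$\|\mathbb P\Delta_j(Q_\lambda z_k^\mp\cdot\nabla Q_{\lambda'}z_l^\pm)\|_{L^2_T}=o(1)b_j\qquad(\lambda,\lambda'\le\varepsilon^{1/3}).\tag{3.9}$$

This handles the part of $F^\pm_{jkl}$ with two slow inputs. In the other parts we use (3.3) and the definition of $\Gamma_0$. Summing, we obtain

$$\|F_j^\pm\|_{L^2_T}\le(C\eta\Gamma_0+o(1))\sqrt D\,2^jb_j.\tag{3.10}$$

*Step 2: damping of fast waves.* We have $(\partial_t\mp\varepsilon^{-1}\partial_1)z_j^{{\rm f},\pm}=N^\pm$ with $\|N^\pm\|_{L^2_T}\lesssim_*2^jb_j$. Hence

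$$\frac d{dt}\int z_j^{{\rm f},+}\cdot\partial_1^{-1}z_j^{{\rm f},-}=-\frac2\varepsilon\big(\|v_j^{\rm f}\|_0^2-\|H_j^{\rm f}\|_0^2\big)+\int\big(N^+\cdot\partial_1^{-1}z_j^{{\rm f},-}+z_j^{{\rm f},+}\cdot\partial_1^{-1}N^-\big).$$

On fast parts, $\partial_1^{-1}$ has norm at most $\varepsilon^{-2/3}$. Integrating in time, we get $\|v_j^{\rm f}\|_{L^2_T}^2-\|H_j^{\rm f}\|_{L^2_T}^2=o(1)b_j^2$. One of $v,H$ has diffusion coefficient $D$, so

$$\|z_j^{\rm f}\|_{L^2_T}\le(C+o(1))D^{-1/2}2^{-j}b_j.\tag{3.11}$$

*Step 3: weighted cubic terms.* We claim that, uniformly over functions $0\le\phi(x_1,t)\le1$ that are monotone in $x_1$,

$$\Big|\iint\phi\,F_j^\pm\cdot z_j^\pm\,dx\,dt\Big|\le(C\eta\Gamma_0+o(1))b_j^2.\tag{3.12}$$

The part containing $z_j^{\rm f}$ is covered by (3.10) and (3.11). It remains to pair $F^\pm_{jkl}$ with $z_j^{{\rm s},\pm}$.

If both inputs are fast, Lemma 3.1, (3.2) and (3.11) bound the integral by

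$$C2^{l+j_-/2}I(z_k^{{\rm f},\mp},z_j^\pm)\|z_l^{\rm f}\|_{L^2_T}\le(C\Gamma_0c_{jkl}+o(1))b_j^2.$$

If one input is slow, split the other by $Q_{\varepsilon^{1/3}}$. Its low part contributes $o(1)b_j^2$ by (3.9). For its high part, the product multiplying $\phi$ has spectrum in $|\xi_1|\ge\varepsilon^{1/3}/2$. We may thus replace $\phi$ by $(1-Q_{\varepsilon^{1/3}/4})\phi$. This function has $L^2_{x_1}$ norm $O(\varepsilon^{-1/6})$, because $\partial_1\phi$ has mass at most one. Also

$$\|\langle z_j^{\rm s}\rangle\|_{L^2_tL^\infty_{x_1}}\lesssim\varepsilon^{1/3}\|z_j\|_{L^2_T}.$$

By Hölder's inequality this contribution is $O(\varepsilon^{1/6})b_j^2$ for fixed indices. This proves (3.12).

*Step 4: the bound for $\Gamma_0$.* Apply Lemma 3.3 with $e=\langle z_j^{{\rm f},+}\rangle^2$, $f=e/\varepsilon$ and, after a translation in $x_1$,

$$\tilde e=\langle U_k\rangle^2,\qquad\tilde f=\frac{\langle z_k^-\rangle^2-\langle z_k^+\rangle^2}{2\varepsilon}.$$

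Then $f\tilde e+e\tilde f=\varepsilon^{-1}e\langle z_k^-\rangle^2$ and

$$\tilde g=2\int(\mu v_k\cdot\Delta v_k+\nu H_k\cdot\Delta H_k)\,dx_2-\sum_\pm\int F_k^\pm\cdot z_k^\pm\,dx_2.$$

The first term has $L^1_T$ norm $\lesssim b_k^2$. The second is handled by (3.12), since $\phi=\int_{x_1}^\infty e$ is monotone and bounded by $Cb_j^2$. By (3.5), (3.10) and (3.11), $\|g\|_{L^1_T}\le(C+C\eta\Gamma_0+o(1))b_j^2$.

The other choice of signs is symmetric. We conclude that $\Gamma_0^2\lesssim1+\eta\Gamma_0$, so $\Gamma_0\lesssim1$.

*Step 5: conclusion.* For each fixed $j$ and small $\varepsilon$, the energy identity and (3.12) with $\phi=\mathbf 1_{t\le t_0}$ give

$$a_j^2\lesssim\|U_j^0\|_0^2+\eta b_j^2.\tag{3.13}$$

On the other hand, (3.8) shows that $\Sigma_j/b_j\lesssim_*\sum_{k,l}2^{j_--j}c_{jkl}$ tends to zero as $|j|\to\infty$, uniformly over admissible solutions. Lemma 3.2 and (3.7) thus give (3.13) for all large $|j|$.

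Hence (3.13) holds for all $j$ once $\varepsilon\le\varepsilon_0$. Fixing $\eta$ small in terms of $m$, we obtain $\|a\|_m\lesssim\|U^0\|_m$. If $\delta$ in (2.2) is a small multiple of $\eta^2$, continuity shows that the solution remains admissible. This proves case 1 for $n=2$.

### 3.6. Vanishing of the nonlinear interaction

In case 1 we have $\Gamma\lesssim_*1$ and $\sum_k2^{\sigma k}b_k\lesssim\|U^0\|_m$. By (3.3) and (3.4),

$$\|F_j^\pm\|_{L^2_T}\lesssim_*\varepsilon^{1/2}\|U^0\|_m2^jb_j.$$

The block $\Delta_j(U-U^{\rm L})$ solves the linear system with zero data and forcing $-F_j^\pm$. The linear energy estimate bounds the square of the left side of (2.3) by a multiple of $\sum_{j,\pm}(1+2^j)^{2m}4^{-j}\|F_j^\pm\|_{L^2_T}^2$. This gives (2.3) and completes the proof of Theorem 2.1.

## 4. Proof of Theorem 2.2

By (1.4) we may assume $\varepsilon=1$. Let $p'=p/(p-1)$. We first refine the dyadic decomposition, so that the cross diffusion in (1.3) can be absorbed in $L^p$.

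Suppose $\hat f$ is supported in the two balls of radius $\eta|\xi_0|$ centered at $\pm\xi_0$. Rescaling a cutoff to these balls shows that $\Delta+|\xi_0|^2$ acts on $f$ through a kernel of mass $\lesssim\eta|\xi_0|^2$.

Using a finite smooth even partition of unity, write $\Delta_j=\sum_\iota\Delta_{j\iota}$, where each symbol has such a support. Equation (3.1) and Lemma 3.1 hold for $z_{j\iota}=\Delta_{j\iota}z$, with remainders $R_{j\iota}$.

Multiply this equation by $|z_{j\iota}^\pm|^{p-2}z_{j\iota}^\pm$ and put $Y=\sum_\pm\|z_{j\iota}^\pm\|_{L^p}^p$. The transport terms cancel, and Young's inequality gives

$$\frac1pY'+\big(\nu_+-|\nu_-|-C\eta D\big)|\xi_0|^2Y\le\sum_\pm\|R_{j\iota}^\pm\|_{L^p}\|z_{j\iota}^\pm\|_{L^p}^{p-1}.\tag{4.1}$$

The computation is legitimate because Duhamel's formula puts each block in $C_tL^p$. Since $\nu_+-|\nu_-|=d$, we can fix $\eta$ so that the bracket is at least $d/2$.

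In this section only, set $A_0=\|U^0\|_{\mathcal B_p}$ and

$$A=\sup_{j,\iota}2^{js_p}\Big(\sup_{t\le T}\|z_{j\iota}\|_{L^p}+2^{2j/p}\|z_{j\iota}\|_{L^p_T}\Big),\qquad\rho=\sup_{j,\iota}2^{j(s_p-2/p')}\|R_{j\iota}\|_{L^p_T}.$$

From (4.1),

$$A\lesssim_*A_0+\rho.\tag{4.2}$$

Lemma 3.1 and Bernstein's inequality bound the $(k,l)$ term of $R_{j\iota}(t)$ in $L^p$ by a multiple of $2^{j_-(1+n/p')}\|z_k\|_0\|z_l\|_0$. Hence

$$\|R_{j\iota}(t)\|_{L^p}\lesssim_*\min\{2^j,2^{-3j}\}\|U(t)\|_3^2.$$

As $-1/2<s_p-2/p'<3$, the function $\rho(T)$ is finite and continuous, with $\rho(0)=0$.

Define $I_{jk}$ as before, with $L^p$ in place of $L^2$ both on slices and in $(x_1,t)$. Let $\mathcal I=\sup_{j,k}2^{(j+k)s_p}I_{jk}$. Lemma 3.1 and Bernstein's inequality in $x'$ give

$$\|R_{j\iota}\|_{L^p_T}\lesssim_*\mathcal I\sum_{k,l}2^{j_-+(n-1)\min\{k,l\}/p-(k+l)s_p}\lesssim_*\mathcal I\,2^{j(2/p'-s_p)}.$$

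The sum converges because $1+(n-1)/p-s_p=2/p'>0$ and $(n-1)/p-2s_p<0$. Thus $\rho\lesssim_*\mathcal I$.

We claim that $\mathcal I\lesssim_*A^2$ when $A$ is small. Bernstein's inequality in $x_1$ gives $2^{(j+k)s_p}I_{jk}\lesssim_*A^2$ if $\max\{j,k\}>0$. For $j,k\le0$ it gives the same bound with a factor $T^{1/p}$, so $\mathcal I<\infty$.

For $j\le0$ we have $|z_{\le j}|\lesssim_*A\sum_{k\le0}2^{k/p'}$, which is at most $1/2$ for small $A$. The density $e=\int|z_{j\iota}^+|^pdx'$ therefore satisfies $\partial_te-\partial_1f=g$ with

$$f=\int(1-z^-_{\le j-4}\cdot\mathbf e^1)|z_{j\iota}^+|^pdx'\ge e/2,\qquad\|g\|_{L^1_T}\lesssim_*2^{-jps_p}(A^p+\rho A^{p-1}).$$

The density of $z_{k\iota'}^-$ is treated in the same way. Lemma 3.3, summed over $\iota$ and $\iota'$, yields

$$\mathcal I^p\lesssim_*A^{2p}+A^{2p-1}\mathcal I.$$

Since $p>1$, the claim follows.

Consequently $\rho\lesssim_*(A_0+\rho)^2$ as long as the right side is small. For small $A_0$, continuity gives $\rho\le A_0$, and then $A\lesssim_*A_0$ by (4.2).

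Finally, $2^{\sigma j}\|U_j(t)\|_0\lesssim_*A\,2^{j(1/2-1/p)}$, which is summable over $j\ge0$. Together with the $L^2$ energy identity, this bounds $U$ in $H^\sigma$. Lemma A.1 shows that the solution is global. $\square$

## 5. Proof of Theorem 2.3

### 5.1. A reduction

**Lemma 5.1.** *Fix an integer $k\ge0$, $p\in(1,2]$ and $\Lambda\ge1$. There is $N=N(k,p,\Lambda)$ with the following property. For all $\mu,\nu>0$ and all sufficiently small $\varepsilon$, there are a smooth solution on some $[0,T]$ and a field $\Psi$ with spectrum in $|\xi|\ge\Lambda$ such that*

$$\|U^0\|_{W^{k,p}}\le C\Theta\ell^{1/p},\qquad\|\Psi\|_{L^{p'}}\le C\ell^{1/p'},\qquad\int U(T)\cdot\Psi\,dx\ge\frac{\Theta\ell}4.$$

*Here $C=C(k,p)$, and $(\ell,\Theta)$ equals $(L,N\sqrt{\mu d})$ for $n=3$ and $((\varepsilon D)^{-1},ND)$ for $n=2$.*

Take $p=2$ and $k\ge m$. In both dimensions $\Theta^2\ell=N^2\kappa_n/\varepsilon$, and duality gives

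$$\|U(T)\|_{\dot H^m}\gtrsim\Lambda^m\|U^0\|_m.$$

Choosing $\Lambda$ large proves item 1.

For item 2, fix one such solution, with Alfvén number $\varepsilon_*$, and apply (1.4) with $\lambda=\varepsilon_*/\varepsilon\ge1$. The initial $H^m$ norm is multiplied by at most $\lambda^{m+1-n/2}$. The final $\dot H^m$ norm is multiplied by exactly this factor.

Item 3 follows from $|\int f\cdot\Psi|\le C\Lambda^{-s_p}\|f\|_{\mathcal B_p}\|\Psi\|_{L^{p'}}$. Item 4 is proved in Section 5.4.

### 5.2. Proof of Lemma 5.1 in three dimensions

Set

$$X=x_1/L,\quad\tau=d\,t,\quad v=dV,\quad H=\kappa_3G,\quad\alpha=d/\mu,\quad\beta=d/\nu.$$

Then $\max\{\alpha,\beta\}=1$ and $U=\sqrt{\mu d}\,(\sqrt\alpha V,\sqrt\beta G)$. Let $\nabla_L=(L^{-1}\partial_X,\nabla')$, and let $\Delta_L$ and $\mathbb P_L$ be the associated Laplacian and Leray projection. System (1.1) becomes

$$
\begin{aligned}
\alpha V_\tau&=\Delta_LV+\partial_XG+\mathbb P_L(\beta G\cdot\nabla_LG-\alpha V\cdot\nabla_LV),\\
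\beta G_\tau&=\Delta_LG+\partial_XV+\beta\,\mathbb P_L(G\cdot\nabla_LV-V\cdot\nabla_LG).
\end{aligned}\tag{5.1}
$$

*Step 1: the limit $L\to\infty$.* By dominated convergence, $\mathbb P_L\to\mathbb P_\infty$ strongly in every Sobolev space. Here $\mathbb P_\infty$ fixes the first component and is the planar Leray projection on the other two.

Let $W=\mathbb P_\infty W$ be an $H^\infty$ solution of (5.1) with $L=\infty$ on $[0,\tau_*]$. Then $\mathbb P_LW$ solves (5.1) up to a residual tending to zero in $L^1_\tau H^r$ for every $r$. Let $y$ be the $H^r$ energy norm, $r\ge3$, of its difference from the exact solution with data $\mathbb P_LW(0)$. The usual energy estimate gives

$$y'\le C(y+y^2+\|\text{residual}\|_{H^r}),\qquad y(0)=0,$$

with $C$ independent of $L\ge1$. So, for fixed $\mu,\nu$ and small $\varepsilon$, the exact solution exists on $[0,\tau_*]$ and converges to $W$.

*Step 2: a torsional wave.* Write $V=(V_1,V')$ and $G=(G_1,G')$, and use polar coordinates $(r,\vartheta)$ in $x'$. Take $V'$ and $G'$ of the form $\Omega(X,r,\tau)x'^\perp$, solving

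$$\alpha V'_\tau-\Delta'V'=\partial_XG',\qquad\beta G'_\tau-\Delta'G'=\partial_XV'.$$

This system preserves that form. For such fields, $V'\cdot\nabla'V'$ and $G'\cdot\nabla'G'$ are radial, hence gradients, and $G'\cdot\nabla'V'=V'\cdot\nabla'G'$. Thus (5.1) with $L=\infty$ reduces to the linear system

$$
\begin{aligned}
\alpha(\partial_\tau+V'\cdot\nabla')V_1-\Delta'V_1&=(\partial_X+\beta G'\cdot\nabla')G_1,\\
\beta(\partial_\tau+V'\cdot\nabla')G_1-\Delta'G_1&=(\partial_X+\beta G'\cdot\nabla')V_1.
\end{aligned}\tag{5.2}
$$

Choose $Y=\omega(r)x'^\perp$ with $\omega\in C_c^\infty(0,\infty)$ and $\omega=r^{-2}$ on $[1,2]$. Choose $g\in C_c^\infty(\mathbb R)$ with $g'=1$ on $[-1,1]$. For a large amplitude $M$, take

$$V'(0)=Mg'(X)Y,\qquad G'(0)=-Mg(X)\Delta'Y.$$

On $\mathcal O=\{|X|<1,\ 1<r<2\}$ we have $G'(0)=0$ and $V'(0)\cdot\nabla'=Mr^{-2}\partial_\vartheta$.

Put $V^\sharp=V'-V'(0)$ and $G^\sharp=G'-G'(0)$. Since $\Delta'V'(0)+\partial_XG'(0)=0$, the energy $\mathcal E=\alpha\|V^\sharp\|_0^2+\beta\|G^\sharp\|_0^2$ obeys

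$$\tfrac12\mathcal E'+\|\nabla'(V^\sharp,G^\sharp)\|_0^2=M\int(g''Y-g\Delta'^2Y)\cdot G^\sharp\lesssim M\min\{\|G^\sharp\|_0,\|\nabla'G^\sharp\|_0\}.$$

Here we used that azimuthal fields satisfy $|f|\le r|\nabla'f|$. Therefore

$$\mathcal E(\tau)+\int_0^\tau\|\nabla'(V^\sharp,G^\sharp)\|_0^2\lesssim M^2\min\{\tau,\tau^2/\beta\}.$$

Using the bound on $\mathcal E$ if $\alpha=1$, and the bound on the dissipation if $\beta=1$, we obtain

$$\beta\|G^\sharp(\tau)\|_0\lesssim M\tau,\qquad\int_0^\tau\|V^\sharp\|_{L^2(\mathcal O)}\lesssim M\tau^{3/2}.\tag{5.3}$$

The constants are independent of $\alpha$ and $\beta$.

*Step 3: mixing of the parallel component.* Let

$$q=q_0(X,r)\cos(\vartheta-M\tau r^{-2}),$$

where $q_0$ is smooth, compactly supported in $\mathcal O$, and normalized so that $\|q\|_0=1$. Then $q_\tau+V'(0)\cdot\nabla'q=0$. Put $\tau_*=S/M$.

The function $q(\tau_*)$ depends only on $S$. By the Riemann–Lebesgue lemma and dominated convergence, we can fix $S$ so large that $\|\chi(|\nabla'|/\Lambda)q(\tau_*)\|_0\le1/4$.

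Suppose $\alpha=1$, and solve (5.2) with data $(Mq(0),0)$. The pair $(q,0)$ satisfies (5.2) up to the residuals

$$\rho_1=V^\sharp\cdot\nabla'q-\Delta'q,\qquad\rho_2=-(\partial_X+\beta G^\sharp\cdot\nabla')q.$$

By (5.3), on $[0,\tau_*]$ we have $\|\rho_1\|_{L^1_\tau L^2}+\|\rho_2\|_{L^2_\tau L^2}\le C_SM^{-1/2}$.

The function $\rho_2$ is supported in $\mathcal O$ and has zero mean on circles. Hence $|\int\rho_2f|\le2\|\rho_2\|_0\|\nabla'f\|_0$. The first-order terms of (5.2) cancel in its energy identity, so

$$\|M^{-1}V_1(\tau_*)-q(\tau_*)\|_0\le C_SM^{-1/2}.$$

Fix $M$ so that the right side is at most $1/4$. This choice is independent of $\mu$ and $\nu$. If $\beta=1$, exchange the roles of $V_1$ and $G_1$.

Let $\Psi$ have the single nonzero component $(1-\chi(|\nabla'|/\Lambda))q(\tau_*)$, placed in the position of $v_1$ if $\alpha=1$ and of $H_1$ otherwise. Step 1 gives

$$\int U(T)\cdot\Psi\,dx\ge\big(\tfrac12-o(1)\big)M\sqrt{\mu d}\,L.$$

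The bound on $\Psi$ follows from $|q|\le|q_0|$. The bound on $U^0$ follows from $\alpha,\beta\le1$ and the boundedness of $\mathbb P$ on $W^{k,p}$. This proves the lemma with $N=M$.

### 5.3. Proof of Lemma 5.1 in two dimensions

Replacing $U$ by $D^{-1}U(x,t/D)$ changes $(\varepsilon,\mu,\nu)$ into $(\varepsilon D,\mu/D,\nu/D)$. We may thus assume $D=1$. Write $X=\varepsilon x_1$ and $y=x_2$.

*Step 1: a long wave shearing a short one.* Let $\Pi$ be the Fourier multiplier in $y$ that projects onto $e(\xi_2)=(-\xi_2,1)/\sqrt{1+\xi_2^2}$. Let the real scalars $Z^\pm(X,y,t)$ and the $\mathbb C^2$-valued function $\zeta=\Pi\zeta$ solve

$$
\begin{aligned}
(\partial_t\mp\partial_X)Z^\pm&=\nu_+\partial_y^2Z^\pm+\nu_-\partial_y^2Z^\mp,\qquad Z^\pm(0)=MY,\\
(\partial_t-\partial_X)\zeta+\mathrm i\Pi(Z^-\zeta)&=\nu_+(\partial_y^2-1)\zeta,
\end{aligned}\tag{5.4}
$$

where $Y\in C_c^\infty(\mathbb R^2)$ is chosen below. Sobolev norms of $(Z^+,Z^-)$ do not increase, so $|Z^--MY|\le C_YMt$. The equation for $\zeta$ is contractive in $L^2$.

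Consider

$$\zeta_*=c_0\chi(X)\,\mathcal F_y^{-1}\big[\chi(\xi_2+Mt)e(\xi_2)\big],$$

with $c_0$ chosen so that $\|\zeta_*\|_0=1$. Since $e\cdot e'=0$, it solves $\partial_t\zeta_*+\mathrm iM\Pi(y\zeta_*)=0$.

Put $\zeta(0)=\zeta_*(0)$, $S=\Lambda+2$ and $T=S/M$. For $t\le T$, the functions $\zeta_*(t)$ lie in a bounded subset of the Schwartz class that is independent of $M$. Therefore

$$\|(\zeta-\zeta_*)(T)\|_0\le S\sup_{t\le T}\|(Y-y)\zeta_*\|_0+C_{S,Y}/M.$$

Choose $Y$ to be $y$ times a sufficiently wide cutoff, and then $M$ large. The right side is then at most $1/4$. These choices are independent of $\mu$ and $\nu$.

*Step 2: an exact solution.* Let $E=e^{\mathrm i(x_1+t/\varepsilon)}$ and $N=1+M\|Y\|_{W^{k,p}}$. Define a corrector by

$$2\mathrm i\zeta^{\rm c}=\nu_-(\partial_y^2-1)\zeta-\zeta_2\,\partial_yZ^-\mathbf e^1,$$

and set

$$\tilde z^+=\mathbb P\big[Z^+\mathbf e^1+N\operatorname{Re}(E\zeta)\big],\qquad\tilde z^-=\mathbb P\big[Z^-\mathbf e^1+\varepsilon N\operatorname{Re}(E\zeta^{\rm c})\big].$$

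On functions $f(X,y)$ and $Ef(X,y)$, the operator $\mathbb P$ acts on the profile $f$ by a multiplier. As $\varepsilon\to0$, these multipliers converge strongly in every Sobolev space to $\mathbf e^1\otimes\mathbf e^1$ and $\Pi$, respectively. Up to terms that are $o(\varepsilon^{-1/2})$ in $L^2(dx)$, we thus have

$$\tilde z^-\cdot\nabla\tilde z^+=N\operatorname{Re}(\mathrm iEZ^-\zeta),\qquad\tilde z^+\cdot\nabla\tilde z^-=N\operatorname{Re}(E\zeta_2)\,\partial_yZ^-\mathbf e^1.$$

Moreover $(\partial_t-\varepsilon^{-1}\partial_1)E=0$ and $(\partial_t+\varepsilon^{-1}\partial_1)(\varepsilon E)=2\mathrm iE$. By (5.4) and the definition of $\zeta^{\rm c}$, the fields $\tilde z^\pm$ solve (1.3) with residual $o(\varepsilon^{-1/2})$ in $L^1_tL^2$. Their gradients are bounded uniformly in $\varepsilon$.

Let $z^\pm$ be the global solution with data $\tilde z^\pm(0)$. The $L^2$ energy estimate for the difference gives $\|(z-\tilde z)(T)\|_0=o(\varepsilon^{-1/2})$.

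Take $\psi=\operatorname{Re}(E\zeta_*)|_{t=T}$ and $\Psi=(\psi,\psi)$. Its spectrum lies in $|\xi_2|\ge\Lambda$, and the Hausdorff–Young inequality gives the required $L^{p'}$ bound. By the Riemann–Lebesgue lemma,

$$\varepsilon\int U(T)\cdot\Psi\,dx\longrightarrow\frac N2\operatorname{Re}\int\zeta(T)\cdot\overline{\zeta_*(T)}\,dX\,dy\ge\frac{3N}8.$$

Finally, $\|U^0\|_{W^{k,p}}\le CN\varepsilon^{-1/p}$ for small $\varepsilon$. This proves Lemma 5.1. $\square$

### 5.4. Optimality of the rate

Multiply the initial profiles above by a small constant independent of $\varepsilon$, so that (2.2) holds. The approximation arguments apply equally to $U^{\rm L}$, with the quadratic terms deleted.

The nonlinear and linear limit profiles have the same initial value but different time derivatives at zero. Indeed, $V'(0)\cdot\nabla'q(0)\ne0$ for $n=3$. For $n=2$, $\Pi(Y\zeta(0))\ne0$ when the cutoff in $Y$ is wide enough.

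Hence $\|(U-U^{\rm L})(T)\|_0\ge c\,\varepsilon^{-1/2}$ at some small fixed time $T$. Since $\varepsilon^{1/2}\|U^0\|_m^2\lesssim_*\varepsilon^{-1/2}$, item 4 follows. This completes the proof of Theorem 2.3. $\square$

## Appendix A. Local strong solutions

We record the Fujita–Kato theory [6] in the form used above.

**Lemma A.1.** *For $m\ge n/2-1$ and $U^0\in H^m$, system (1.1) has a unique maximal solution*

$$U\in C([0,T^*);H^m)\cap L^2_{\rm loc}([0,T^*);H^{m+1}),\qquad U_t\in L^2_{\rm loc}([0,T^*);H^{m-1}).$$

*It satisfies $\|a\|_m<\infty$ for $T<T^*$. If $T^*<\infty$, then $\int_0^{T^*}\|U\|_\sigma^4\,dt=\infty$.*

*Proof.* The fractional Leibniz rule and the embeddings $H^\sigma\subset L^{2n}$ and $H^{1/2}\subset L^{2n/(n-1)}$ give

$$\|fg\|_m\lesssim\|f\|_\sigma\|g\|_{m+1/2}+\|g\|_\sigma\|f\|_{m+1/2}.$$

The terms containing $\varepsilon^{-1}$ are skew-symmetric. So, on bounded time intervals, a forcing in $L^2_tH^{m-1}$ produces a linear solution in $C_tH^m\cap L^2_tH^{m+1}\subset L^4_tH^{m+1/2}$. Since $\sigma\le m+1/2$, the Duhamel map is a contraction on a small ball of $L^4(0,T;H^{m+1/2})$ for small $T$. This gives existence and uniqueness. The linear energy estimate on each block gives $\|a\|_m<\infty$.

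Finally,

$$\frac d{dt}\|U\|_m^2+d\|\nabla U\|_m^2\lesssim_*(1+\|U\|_\sigma^4)\|U\|_m^2.$$

If $T^*<\infty$ and the stated integral is finite, then $U\in L^2(0,T^*;H^{m+1})$ and $U_t\in L^2(0,T^*;H^{m-1})$. Hence $U$ has a limit in $H^m$ at $T^*$ and can be continued. $\square$
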